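# Convergent finite series for the bound states of spiked isotropic oscillators at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the isotropic oscillator with a repulsive spike $a^2/2r^\alpha$, where $\alpha>2$ is any real number that is not a Liouville number. For every level and angular momentum, we prove that the singular perturbation series of the energy and the wavefunction exist to all orders and converge at weak coupling. With explicit weights, their finite truncations converge geometrically at every coupling. For the inverse-quartic spike, each energy coefficient is computable in closed form. We also show that the Bessel-polynomial series proposed for that case is not exact, and we determine its leading energy error, which is of order $a^{2\ell+1}$.

## 1. Introduction

In units $\hbar=m=1$, the spiked isotropic oscillator is the radial problem

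$$\left[-\frac12\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{2r^2}+\frac12\omega^2r^2+\frac{a^2}{2r^\alpha}-E\right]\psi(r)=0,\qquad \alpha>2,\quad a,\omega>0. \tag{1}$$

Its levels $E_0<E_1<\cdots$ are simple. For $\alpha=4$, Alhaidari [1] used the tridiagonal representation approach (TRA) to write the bound states as finite series of Bessel polynomials, and presented them as exact. His later paper [2] treats series of this kind as approximations.

Two other lines of work concern (1). The first is singular perturbation theory, which is needed because the Rayleigh–Schrödinger expansion fails at a finite order. Detwiler and Klauder [3], Greenlee [4] and Harrell [5] found the leading fractional powers and logarithms. Saad, Hall and von Keviczky [6] extended Harrell's formulas to general $\ell$ and to excited states. These are asymptotic formulas with a few terms.

The second line uses Floquet solutions. Building on work of Znojil, Gómez and Sesma [7] obtained an exact quantization condition for rational $\alpha$. It is solved numerically, and it excludes the couplings at which the two Floquet solutions merge. For $\alpha=4$, Eq. (1) is equivalent to the equation of $SU(2)$ gauge theory with one flavour, whose quantization condition was studied by Grassi, Hao and Neitzke [8]. Related connection formulas are proved in [9], and resonant Floquet solutions are treated in [10]. In this approach the energy is defined implicitly, and irrational $\alpha$ is out of reach.

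Here we give convergent series for the energies and wavefunctions themselves. We assume one of the following.

- **(H1)** $\alpha$ is rational and $\ell>-\frac12$ is real.
- **(H2)** $\ell=0,1,2,\dots$, and $\alpha$ is irrational but not Liouville. That is, there are $c_0,\theta>0$ with $|n\alpha-m|\ge c_0|n|^{-\theta}$ for all integers $m$ and $n\neq0$.

For integer $\ell$, this covers every algebraic exponent and almost every real one. Theorem 1 shows that the full singular perturbation series converges. Theorem 2 turns it into a finite series with geometrically small error at any coupling, including those excluded in [7]. To our knowledge both results are new, even for $\alpha=4$.

Three ideas come from elsewhere. We treat the region between the spike and the oscillator wall like the passage near a saddle in the theory of Dulac maps [11]. Convergent singular expansions under an arithmetic condition also occur for perforated sectors [12]. The weights in Theorem 2 are a variant of Borel and Mittag-Leffler summation [13].

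Sections 2 and 3 formulate and solve the general problem. Section 4 gives the spectrum for $\alpha=4$, section 5 compares it with the TRA, and section 6 concludes.

## 2. Transfer-matrix formulation of the problem

Put

$$t=\omega r^2=e^x,\quad \psi=t^{1/4}u,\quad \nu=2p=\ell+\tfrac12,\quad b=\tfrac\alpha2-1,\quad \kappa=\frac{E}{2\omega},\quad h=e^\tau=\frac{\omega^ba^2}{4}.$$

With $q=ht^{-b}$, and primes denoting $d/dx$, Eq. (1) becomes

$$u''=\left(p^2+\tfrac14t^2-\kappa t+q\right)u. \tag{2}$$

For $w=e^{t/2}u$ it reads

$$w''-p^2w=t\left[w'+(\tfrac12-\kappa)w\right]+qw. \tag{3}$$

The Appendix constructs two solutions of (2).

- The solution $u_R\sim t^{\kappa-1/2}e^{-t/2}$ decays at infinity. At fixed $t$ it is entire in $(\kappa,h)$. At $h=0$ it equals $t^{-1/2}W_{\kappa,p}(t)$, where $W$ is the Whittaker function.
- The solution $u_L$ decays at the origin. At fixed $q$ it is entire in $\kappa$ and $\eta=h^{1/b}$. At $\eta=0$ it equals $K_{\nu/b}(2\sqrt q/b)$.

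Bound states occur exactly when $u_L\propto u_R$. We fix a level $k$, write $\kappa_k=E_k/2\omega$ and $\kappa^0=k+p+\frac12$, and normalize $\psi_k=t^{1/4}u_R(t;\kappa_k,h)$.

### 2.1 The space of series

Let $\Lambda$ be the set of sums of non-negative integer multiples of $1$, $1/b$ and $\nu/b$. For $s\ge2(b+1)$, let $\mathcal A_s$ consist of the series

$$F=\sum_{\gamma\in\Lambda}\ \sum_{0\le j\le(b+1)\gamma}F_{\gamma j}\,h^\gamma(\ln h)^j,\qquad \|F\|_s=\sum_{\gamma,j}|F_{\gamma j}|(s+1)^je^{-\gamma s}<\infty. \tag{4}$$

This is a commutative Banach algebra. Each series converges absolutely and uniformly on the half-strip $\operatorname{Re}\tau\le-s$, $|\operatorname{Im}\tau|\le1$, where $|F|\le\|F\|_s$.

The logarithmic derivative in $s$ of the weight in (4) is at most $-\gamma/2$. Hence $\|F-F_{00}\|_{s'}\to0$ as $s'\to\infty$. For the same reason, the sum $F_N$ of the terms with $\gamma\le N$ obeys

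$$|F(\tau)-F_N(\tau)|\le e^{-N}\|F\|_s\qquad(\operatorname{Re}\tau\le-s-2,\ |\operatorname{Im}\tau|\le1). \tag{5}$$

To include the dependence on energy, put $\xi=\kappa-\kappa^0$ and $\rho=\kappa^0+\frac12$. Let $\mathcal B_s$ be the Banach algebra of series $\sum_iF^{(i)}\xi^i$ with finite norm $\sum_i\|F^{(i)}\|_s\rho^i$. Every entire function of $(\kappa,h,\eta)$ belongs to $\mathcal B_s$.

### 2.2 The transfer matrix

Define

$$v[u]=\frac12\begin{pmatrix}u+(u'+tu/2)/p\\ u-(u'+tu/2)/p\end{pmatrix},\qquad y=t^{-p}e^{t/2}\,v[u].$$

Then (3) is equivalent to

$$y'=\left[-\begin{pmatrix}0&0\\0&\nu\end{pmatrix}+tA+qB\right]y, \tag{6}$$

where

$$A=\frac1\nu\begin{pmatrix}1\\-1\end{pmatrix}\begin{pmatrix}\frac12+p-\kappa,&\frac12-p-\kappa\end{pmatrix},\qquad B=\frac1\nu\begin{pmatrix}1\\-1\end{pmatrix}\begin{pmatrix}1,&1\end{pmatrix}.$$

Fix $\delta>0$. Let $U$ be the transfer matrix of (6) from the point $q=\delta$ to the point $t=\delta$. The distance between these points in $x$ is

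$$T=T_0-\tau/b,\qquad T_0=(1+1/b)\ln\delta,$$

which is positive for small $h$.

**Lemma.** *If $\delta$ is small enough and $s$ is then large enough, the entries of $U$ belong to $\mathcal B_s$. Under (H2) they contain no logarithms.*

*Proof.* Measure $x$ from the left point, so that $q=\delta e^{-bx}$ and $t=\delta e^{-(T-x)}$. Expand $U$ in the Dyson series in $tA+qB$.

A term of order $L$ has insertions $C_1,\dots,C_L\in\{A,B\}$ at points $0<x_1<\dots<x_L<T$. It also has component labels $e_0,\dots,e_L\in\{0,1\}$ on the $L+1$ intervening intervals, where $1$ denotes the lower component. On interval $j$, the integrand decays at the rate

$$z_j=m_j+bn_j+\nu e_j,\qquad m_j=\#\{i\le j:C_i=A\},\quad n_j=\#\{i>j:C_i=B\}.$$

Note that

$$m_j-n_j=j-n_0. \tag{7}$$

The term is $\delta^L$, times a product of $L$ matrix entries, times the convolution of the exponentials $e^{-z_jx}$ evaluated at $T$. By Laplace transformation, this convolution is

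$$\sum\operatorname{Res}_\zeta\frac{e^{\zeta T}}{\prod_{j=0}^L(\zeta+z_j)}=\sum_z\ \sum_{i<\mu(z)}g_{z,i}\,T^ie^{-zT}. \tag{8}$$

Here $z$ runs over the distinct rates and $\mu(z)$ is the multiplicity of $z$. The right side has $L+1$ terms.

*Step 1: the powers of $T$.* If $z_j=z$, then $0\le m_j\le z$ and $0\le n_j\le z/b$. By (7), $\mu(z)-1\le(1+1/b)z$. Therefore

$$T^ie^{-zT}=e^{-zT_0}(T_0-\tau/b)^i\,h^{z/b}$$

has the form (4). Its norm is at most

$$\left[\left(|T_0|+\tfrac{s+1}{b}\right)^{1+1/b}e^{|T_0|-s/b}\right]^z.$$

For $s$ large, this is at most $1$ for all $z\ge0$.

*Step 2: the coefficients.* We claim that $|g_{z,i}|\le C_*^L$, with $C_*$ depending only on $\alpha$ and $\ell$.

Under (H1), let $Q$ be the denominator of $b$. All rates lie in $Q^{-1}\mathbb Z\cup(\nu+Q^{-1}\mathbb Z)$. Distinct points of this set are separated by some $d\in(0,1]$. Now $i!\,g_{z,i}$ is the Taylor coefficient of order $\mu(z)-1-i$ at $\zeta=0$ of $\prod_{z_j\ne z}(\zeta+z_j-z)^{-1}$. Cauchy's estimate on $|\zeta|=d/2$ gives $|g_{z,i}|\le(2/d)^L$.

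Under (H2), take $i\ne j$. The number $2(z_i-z_j)$ is an integer plus $(n_i-n_j)\alpha$, and $|n_i-n_j|\le|i-j|$. If $n_i=n_j$, this number is a nonzero integer, by (7) and because $2\nu$ is odd. In all cases, therefore,

$$|z_i-z_j|\ge c_1|i-j|^{-\theta},\qquad c_1=\tfrac12\min(c_0,1).$$

The rates are thus distinct, no powers of $T$ occur, and $g_{z_j,0}=\prod_{i\ne j}(z_i-z_j)^{-1}$.

For $\lambda>0$, consider the indices $i$ with $|z_i-z_j|<\lambda$, including $j$ itself. Any two of them are at least $(c_1/2\lambda)^{1/\theta}$ apart. So at most $L(2\lambda/c_1)^{1/\theta}$ of them differ from $j$. Consequently

$$\ln|g_{z_j,0}|\le\int_0^1\#\{i\ne j:|z_i-z_j|<\lambda\}\,\frac{d\lambda}{\lambda}\le\theta\,(2/c_1)^{1/\theta}L,$$

which proves the claim.

*Step 3: summation.* Let $C_{**}$ bound the norms of the entries of $A$ and $B$. It is independent of $s$ and $\delta$. There are $2\cdot4^L$ terms of order $L$, so each entry of $U$ has norm at most

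$$\sum_{L\ge0}2(L+1)(4C_*C_{**}\delta)^L.$$

Choose $\delta<1/(4C_*C_{**})$, and then choose $s$ as in Step 1. ∎

## 3. Series solution of the problem

### 3.1 Weak coupling

**Theorem 1.** *Assume (H1) or (H2). For each $k$ there is an $s$ such that, for $0<h\le e^{-s}$, both $E_k$ and $\psi_k(r)$ are sums of series in $\mathcal A_s$. The same $s$ serves for all $r>0$, and $\|\psi_k(r)\|_s$ is locally bounded in $r$. Under (H2) there are no logarithms.*

*Proof.* Let $v_L=v[u_L]$ at $q=\delta$, where $t=\eta\delta^{-1/b}$. Let $v_R=v[u_R]$ at $t=\delta$. The levels are the zeros in $\kappa$ of

$$D=\det(v_R,\,Uv_L). \tag{9}$$

Both vectors are entire in $(\kappa,h,\eta)$, so $D\in\mathcal B_s$ by the Lemma.

We first compute the constant term $D_0(\kappa)=\lim_{h\to0}D$. All forward transfer matrices of (6) within $[0,T]$ are bounded by $\exp(\delta\|A\|+\delta\|B\|/b)$. As $T\to\infty$, the integral of $t$ over $[0,T/2]$ and the integral of $q$ over $[T/2,T]$ tend to zero. By Duhamel's formula we may drop $tA$ on the first half and $qB$ on the second, with error $o(1)$.

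On the first half, the limiting solution is $w=K_{\nu/b}(2\sqrt q/b)$. It behaves as a positive multiple of $e^{px}$ when $q\to0$. Thus $v_L$ is carried to $(c_2,0)^{\mathsf T}+o(1)$, where $c_2>0$ is independent of $\kappa$.

On the second half, the solution with $y\to(1,0)^{\mathsf T}$ as $t\to0$ is $u=t^{-1/2}M_{\kappa,p}(t)$. So $D_0$ is a nonzero constant times the Wronskian of the two Whittaker functions:

$$D_0(\kappa)=\frac{\text{const}}{\Gamma(\frac12+p-\kappa)}.$$

In particular, $D_0$ has a simple zero at $\kappa^0$. Consider the iteration

$$\xi\ \longmapsto\ \xi-\frac{D(\kappa^0+\xi)}{\partial_\kappa D_0(\kappa^0)} \tag{10}$$

on the ball $\|\xi\|_s\le\rho_1$ of $\mathcal A_s$, with $\rho_1<\frac12$. Its Lipschitz constant is $O(\rho_1+\|D-D_0\|)$, and it sends $0$ to an element of norm $O(\|D-D_0\|)$. Moreover, $\|D-D_0\|\to0$ as $s\to\infty$. For $\rho_1$ small and then $s$ large, (10) is therefore a contraction of the ball. Its fixed point gives a zero $\kappa^0+\xi(h)$ of $D$.

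It remains to identify this zero. By Hurwitz's theorem, for small $h$ the function $D$ has exactly $k+1$ zeros near $[0,\kappa^0+\frac12]$. One lies near each point $n+p+\frac12$, $0\le n\le k$. Every zero is a level. Every level is positive, because the bracket in (2) is positive for $\kappa\le0$. Hence $\kappa^0+\xi=\kappa_k$.

Finally, $u_R$ is entire in $(\kappa,h)$, locally uniformly in $t$. Substituting $\kappa_k\in\mathcal A_s$ gives the statement for $\psi_k$. Under (H2), every step stays in the closed subalgebra of series without logarithms. ∎

The iteration (10) generates the coefficients. They do not depend on $\delta$, because an expansion in the functions $h^\gamma(\ln h)^j$ is unique.

### 3.2 Arbitrary coupling

Let

$$P(z,\beta)=e^{-\beta}\sum_{n\ge0}\frac{\beta^{z+n}}{\Gamma(z+n+1)}$$

be the regularized incomplete gamma function. For $F=E_k$ or $F=\psi_k(r)$, use the coefficients from Theorem 1 to form the finite series

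$$\boxed{\;F^{[N]}(h)=\sum_{\gamma\le N}\ \sum_jF_{\gamma j}\,\frac{\partial^j}{\partial\gamma^j}\Big[h^\gamma P(\varepsilon\gamma,\beta)\Big]\;} \tag{11}$$

For integer $\ell$, it has $O(N^2)$ terms.

**Theorem 2.** *Assume (H1) or (H2), and let $h_1>0$ be arbitrary. The following hold as $N\to\infty$, uniformly for $0<h\le h_1$ and locally uniformly in $r>0$.*

*(i) There are $\varepsilon,c>0$ such that, with $\beta=2cN$, we have $F-F^{[N]}=O(e^{-cN})$.*

*(ii) With the universal choice $\varepsilon=(\ln N)^{-1/2}$ and $\beta=\sqrt N$, we have $F-F^{[N]}=O(e^{-\sqrt N/2})$.*

*Proof.* We may assume $\tau_1=\ln h_1\ge0$. The quadratic form of (1) is affine in $h$ and has the same domain for all $h>0$. Near each $h>0$ it therefore defines a holomorphic family of type (B). Isolated simple eigenvalues of such a family are analytic [14, Ch. VII].

Together with Theorem 1, this shows that $F$ is holomorphic and bounded on a half-strip

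$$\operatorname{Re}\tau\le\tau_1+1,\qquad|\operatorname{Im}\tau|\le d_0,$$

for some $d_0\in(0,1]$. For $\psi_k$ we again use that $u_R$ is entire.

Take $\varepsilon\le d_0/\pi$, $\beta\ge1$ and $R=\exp[(\tau_1+s+2)/\varepsilon]$. Let $\mathcal H_R$ be the Hankel contour made of the positively oriented circle $|\zeta|=R$ and both sides of $(-\infty,-R]$. Expanding $1/(\zeta-1)$ in powers of $1/\zeta$ and using Hankel's formula for $1/\Gamma$ gives

$$P(z,\beta)=\frac1{2\pi i}\int_{\mathcal H_R}\frac{e^{\beta(\zeta-1)}}{\zeta-1}\,\zeta^{-z}\,d\zeta.$$

Hence

$$F^{[N]}=\frac1{2\pi i}\int_{\mathcal H_R}\frac{e^{\beta(\zeta-1)}}{\zeta-1}\,F_N(\tau-\varepsilon\ln\zeta)\,d\zeta.$$

On this contour, the argument of $F_N$ lies in the region of (5). Replacing $F_N$ by $F$ therefore costs $O(e^{\beta R-N})$.

Now deform $\mathcal H_R$ to $\mathcal H_{1/2}$. The argument of $F$ stays in the half-strip. The pole at $\zeta=1$ contributes $F(\tau)$. The remaining integral is $O(e^{-\beta/2})$, since $\operatorname{Re}\zeta\le\frac12$ on it. Thus

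$$|F-F^{[N]}|\le C\left(e^{-\beta/2}+e^{\beta R-N}\right),$$

with $C$ independent of $N$, $\beta$, $\varepsilon$ and $h\le h_1$.

For (i), take $\varepsilon=d_0/\pi$ and $c=1/(2R+1)$. For (ii), the condition on $\varepsilon$ holds for large $N$, and $R=N^{o(1)}$. ∎

## 4. Energy spectrum for the inverse-quartic spike

Let $\alpha=4$ and $\ell=0,1,2,\dots$, so that $b=1$ and $h=\omega a^2/4$. By Theorem 2, it suffices to find the coefficients at small $h$. We use a Floquet quantization condition of the type found in [7–9], and derive it in the form we need.

Substituting $w_\sigma=\sum_{n\in\mathbb Z}f_nt^{\sigma+n}$ into (3) gives

$$\left[(\sigma+n)^2-p^2\right]f_n=(\sigma+n-\tfrac12-\kappa)f_{n-1}+hf_{n+1}. \tag{12}$$

Take $(\sigma,\kappa,h)$ near $(\pm p,\kappa^0,0)$. Since $2p\notin\mathbb Z$, the numbers $|(\sigma\pm j)^2-p^2|/j^2$ are bounded away from zero for $j\ge1$. By contraction, the continued fractions

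$$G_j^\pm=(\sigma\pm j)^2-p^2-\frac{h\left[\sigma\pm(j+\frac12)-\kappa\right]}{G_{j+1}^\pm}$$

define holomorphic functions with $G_j^\pm=(\sigma\pm j)^2-p^2+O(h/j)$. The products

$$\Pi_\pm(\sigma)=\prod_{j\ge1}\frac{G_j^\pm}{j(j\pm2\sigma)}$$

are therefore holomorphic. They equal $1$ at $h=0$, $\sigma^2=p^2$.

The coefficients

$$f_0=1,\qquad f_n=\prod_{j=1}^n\frac{\sigma+j-\frac12-\kappa}{G_j^+},\qquad f_{-n}=\prod_{j=1}^n\frac h{G_j^-} \tag{13}$$

solve (12) for $n\neq0$. The equation at $n=0$ is

$$\sigma^2-p^2=h\left[\frac{\sigma+\frac12-\kappa}{G_1^+}+\frac{\sigma-\frac12-\kappa}{G_1^-}\right].$$

It has one holomorphic root near $p$,

$$\sigma(\kappa,h)=p+\frac{2\kappa h}{\nu(\nu^2-1)}+O(h^2), \tag{14}$$

and one root $\tilde\sigma$ near $-p$. The two resulting solutions of (2) have different multipliers under $x\to x+2\pi i$, so they are independent. Their constant Wronskian is multiplied by $e^{2\pi i(\sigma+\tilde\sigma)}$, which forces $\tilde\sigma=-\sigma$.

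Now take real parameters and define

$$S_\infty(\sigma)=\frac{\Gamma(1+2\sigma)}{\Gamma(\frac12+\sigma-\kappa)\,\Pi_+(\sigma)},\qquad S_0(\sigma)=\frac{h^\sigma\,\Gamma(1-2\sigma)}{\Pi_-(\sigma)}.$$

By (13), as $n\to\infty$,

$$f_n=\frac{S_\infty(\sigma)+o(1)}{\Gamma(n+\sigma+\kappa+\frac32)},\qquad f_{-n}=\frac{[S_0(\sigma)+o(1)]\,h^{n-\sigma}}{n!\,\Gamma(n+1-2\sigma)}.$$

The comparison series have eventually positive terms, so these limits pass to the sums:

$$\frac{w_\sigma}{t^{-\kappa-1/2}e^t}\to S_\infty(\sigma)\quad(t\to\infty),\qquad \frac{w_\sigma}{I_0(2\sqrt{h/t})}\to S_0(\sigma)\quad(t\to0).$$

The denominators are the growth rates of the non-decaying solutions. A combination of $w_{\pm\sigma}$ is thus a bound state exactly when $S_\infty(\sigma)S_0(-\sigma)=S_\infty(-\sigma)S_0(\sigma)$, that is,

$$\frac{\Gamma(\frac12-\sigma-\kappa)}{\Gamma(\frac12+\sigma-\kappa)}=h^{2\sigma}\,\frac{\Gamma(1-2\sigma)^2}{\Gamma(1+2\sigma)^2}\,\frac{\Pi_+(\sigma)\Pi_-(-\sigma)}{\Pi_+(-\sigma)\Pi_-(\sigma)}. \tag{15}$$

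The bound state is then $\psi_k\propto t^{1/4}e^{-t/2}\left[S_\infty(-\sigma)w_\sigma-S_\infty(\sigma)w_{-\sigma}\right]$.

**Theorem 3.** *For $\alpha=4$, integer $\ell\ge0$ and small $h$,*

$$\frac{E_k}{2\omega}=\kappa^*(h)+h^{\nu}\,\Phi(h,\,h^\nu,\,h\ln h), \tag{16}$$

*where $\kappa^*$ and $\Phi$ are holomorphic at the origin. They satisfy*

$$\kappa^*(h)=\kappa^0+\frac{2\kappa^0h}{\nu(\nu^2-1)}+O(h^2),\qquad \Phi(0,0,g)=C_{k\ell}\exp\frac{4\kappa^0g}{\nu(\nu^2-1)},$$

$$C_{k\ell}=\frac{(-1)^\ell\,\pi\,\Gamma(k+\nu+1)}{k!\,\Gamma(\nu)^2\,\Gamma(\nu+1)^2}. \tag{17}$$

*Every Taylor coefficient is a finite expression in values of the gamma and polygamma functions at integers and half-integers.*

*Proof.* Regard $g_1=h^\nu$ and $g_2=h\ln h$ as independent variables. Then $h^{2\sigma}=g_1\exp[g_2(2\sigma-\nu)/h]$. By (14), both sides of (15) are holomorphic in $(\kappa,h,g_1,g_2)$ near $(\kappa^0,0,0,0)$.

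At this point the left side vanishes, with $\kappa$-derivative

$$(-1)^{k+1}k!\,\Gamma(-k-\nu)=\frac{(-1)^\ell\pi\,k!}{\Gamma(k+\nu+1)}\neq0.$$

The implicit function theorem gives a holomorphic root. At $g_1=0$, this root is the solution $\kappa^*(h)$ of

$$\kappa=k+\tfrac12+\sigma(\kappa,h). \tag{18}$$

This proves (16). The stated values follow from (14), from differentiation in $g_1$, and from $\Gamma(1-\nu)^2=\pi^2/\Gamma(\nu)^2$.

Each Taylor coefficient of $G_j^\pm$ involves finitely many levels of the continued fraction. It is a rational function of $j$ with poles at integers and half-integers. So the coefficients of $\sigma$ are rational, and those of $\ln\Pi_\pm$ are convergent sums of such rational functions. Partial fractions express these sums in polygamma values. Solving (15) order by order proves the last statement. ∎

As an example, take $k=\ell=0$ and $\omega=1$. At $h=g_2=0$, Eq. (15) reads $\Gamma(-\frac12-\xi)/\Gamma(-\xi)=4g_1$. This gives

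$$\xi=\frac{2g_1}{\sqrt\pi}+\frac{8(1-\ln2)}{\pi}g_1^2+O(g_1^3).$$

Since $\kappa^*=\frac34-4h+O(h^2)$, we obtain

$$E_0=\frac32+\frac{2a}{\sqrt\pi}+\left[\frac{4(1-\ln2)}\pi-2\right]a^2-\frac8{\sqrt\pi}\,a^3\ln a+O(a^3). \tag{19}$$

The first two terms are Harrell's result [5].

## 5. Comparison with the TRA series

Put $X=1/t$ and $w=t^{\kappa-1/2}\phi(X)$. Then (3), with $b=1$, becomes

$$(\mathcal L-hX)\phi=p^2\phi,\qquad \mathcal L=\left(\kappa-\tfrac12-X\frac d{dX}\right)^2+\frac d{dX}. \tag{20}$$

The Bessel polynomials $Y_m^{-\kappa}(X)={}_2F_0(-m,m+1-2\kappa;;-X)$ are eigenfunctions of $\mathcal L$ with eigenvalues $(\kappa-\frac12-m)^2$. For $2\kappa\notin\mathbb Z$ they have exact degree $m$, and multiplication by $X$ is tridiagonal in this basis.

Let $J^{(n)}(\kappa,h)$ be the matrix of $\mathcal L-hX$ truncated to degrees $0,\dots,n$. The matrix in Eq. (16) of [1] is the symmetrized form of $4J^{(n)}$. The TRA energies therefore solve $\det(J^{(n)}-p^2)=0$. The prescription of [1] takes $n$ to be the largest integer below $\kappa-\frac12$. For level $k$ at small $h$, this is $n=k+\lfloor\ell/2\rfloor$.

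**Theorem 4.** *Let $\alpha=4$ and let $\ell\ge0$ be an integer.*

*(i) For $a>0$, no nonzero finite series of Bessel polynomials solves (20).*

*(ii) Fix any $n\ge k+\lfloor\ell/2\rfloor$, and let $E_k^{\rm TRA}$ be the root that tends to $2\omega\kappa^0$ as $a\to0$. Then*

$$E_k-E_k^{\rm TRA}=2\omega\,C_{k\ell}\left(\frac{\omega a^2}4\right)^{\ell+1/2}+O(a^{2\ell+2}). \tag{21}$$

*Proof.* (i) The operator $\mathcal L$ does not raise the degree of a polynomial, whereas multiplication by $hX$ does.

(ii) At $(\kappa^0,0)$, the matrix $J^{(n)}$ is diagonal with entries $(p+k-m)^2$. These are distinct because $2p\notin\mathbb Z$. For $n\ge k$, let $\lambda_n(\kappa,h)$ be its holomorphic eigenvalue near $p^2$. It satisfies $\partial_\kappa\lambda_n(\kappa^0,0)=2p\ne0$.

Write the eigenvalue equation as a continued fraction centred at row $k$. Each partial numerator is $O(h^2)$, and each denominator stays away from zero. Rows beyond $n$ enter only after $n-k+1$ partial numerators. Hence, for fixed $n'>n$,

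$$\lambda_{n'}-\lambda_n=O(h^{2(n-k)+2}). \tag{22}$$

Now set $\kappa=\kappa^*(h)$. By (13) and (18), $f_m=0$ for $m>k$. Also $f_0=1$ and $f_{-m}=O(h^m)$. By (12), the polynomial $\sum_{i=0}^{n'}f_{k-i}X^i$ solves (20) up to the residual

$$-(n'+1)f_{k-n'-1}X^{n'}-hf_{k-n'}X^{n'+1}=O(h^{n'+1-k}).$$

The eigenvalues of $J^{(n')}$ remain separated, so $\lambda_{n'}(\kappa^*,h)=p^2+O(h^{n'+1-k})$.

Taking $n'$ large and using (22), we get $\lambda_n(\kappa^*,h)=p^2+O(h^{2(n-k)+2})$. Since $\partial_\kappa\lambda_n\neq0$, it follows that

$$E_k^{\rm TRA}=2\omega\kappa^*(h)+O(h^{2(n-k)+2}).$$

Finally, $2(n-k)+2\ge\ell+1$, so (21) follows from (16). ∎

The TRA thus approximates only the analytic part $\kappa^*$ of (16). Its energies are correct through order $a^{2\ell}$, which is consistent with the good accuracy reported in [1] at large $\ell$. No fixed enlargement of the basis recovers the term (21). For $\ell=0$, the missing term is the leading energy shift itself.

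## 6. Conclusion

For every non-Liouville exponent $\alpha>2$, the singular perturbation series of the spiked oscillator converges at weak coupling. The finite series (11), built from the same coefficients, converges geometrically to each energy and wavefunction at every coupling. For the inverse-quartic spike, the energy coefficients follow in closed form from (15), and (21) gives the leading error of the Bessel-polynomial series.

The constants in Theorems 1 and 2 depend on $k$, $\ell$ and $\alpha$, and we have not evaluated them. The rate $c$ also depends on the range of couplings and may be small at strong coupling. Whether the series diverges for some Liouville exponents remains open.

## Appendix: The decaying solutions

Let $\chi$ be a function with no zeros on $[x_0,\infty)$, such that $|\chi(x_2)/\chi(x_1)|\le Ce^{-(x_2-x_1)}$ for $x_2\ge x_1\ge x_0$. Let $g$ be integrable on this half-line. The Volterra equation

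$$\varphi(x)=1+\int_x^\infty\left[\chi(x_2)^2\int_x^{x_2}\frac{dx_1}{\chi(x_1)^2}\right]g(x_2)\,\varphi(x_2)\,dx_2 \tag{A1}$$

has a bracket bounded by $C^2/2$. Its $n$th iterate is therefore bounded by $(C^2\|g\|_1/2)^n/n!$. The function $u=\chi\varphi$ solves $u''=(\chi''/\chi+g)u$, and $u\sim\chi$.

If $\chi$ and $g$ are holomorphic in parameters with locally uniform bounds, so is $u$. The differential equation extends this property to all $x$. By reduction of order, every independent solution grows like $\chi\int^x\chi^{-2}$.

For $u_R$, take $\chi=t^{-1/2}W_{\kappa,p}(t)$ and $g=he^{-bx}$.

For $u_L$, use $\ln q$ as the variable and note that $t=\eta q^{-1/b}$. Then take

$$\chi=K_{\nu/b}(2\sqrt q/b),\qquad g=b^{-2}\left(\tfrac14\eta^2q^{-2/b}-\kappa\eta\,q^{-1/b}\right).$$

In both cases, the large-argument asymptotics of $W$ and $K$ give the hypotheses, uniformly on compact sets of parameters. The independent solutions do not give square-integrable $\psi$.

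## References

[1] A. D. Alhaidari, *Finite series representation for the bound states of a spiked isotropic oscillator with inverse-quartic singularity*, arXiv preprint (July 2021).

[2] A. D. Alhaidari, *Progressive approximation of bound states by finite series of square-integrable functions*, arXiv:2203.17231.

[3] L. C. Detwiler and J. R. Klauder, Phys. Rev. D **11** (1975) 1436.

[4] W. M. Greenlee, Bull. Amer. Math. Soc. **82** (1976) 341.

[5] E. M. Harrell, Ann. Phys. **105** (1977) 379.

[6] N. Saad, R. L. Hall and A. B. von Keviczky, *Perturbation expansions for a class of singular potentials*, arXiv:math-ph/0309067.

[7] F. J. Gómez and J. Sesma, *Spiked oscillators: exact solution*, arXiv:1103.0736.

[8] A. Grassi, Q. Hao and A. Neitzke, *Exact WKB methods in SU(2) $N_f=1$*, arXiv:2105.03777.

[9] O. Lisovyy and A. Naidiuk, *Perturbative connection formulas for Heun equations*, J. Phys. A **55** (2022) 434005.

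[10] S. Jeong and T. Pedroni, *Split Heun functions via blown-up surface defects*, arXiv:2607.24920.

[11] D. Marín and J. Villadelprat, *Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: local setting*, J. Differential Equations **269** (2020) 8425.

[12] M. Costabel, M. Dalla Riva, M. Dauge and P. Musolino, *Converging expansions for Lipschitz self-similar perforations of a plane sector*, Integral Equations Operator Theory **88** (2017) 401.

[13] G. H. Hardy, *Divergent Series* (Oxford University Press, 1949).

[14] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).
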